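\documentclass{amsart}

\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newtheorem*{restateA}{Theorem~\ref{thm:two}}
\newtheorem*{restateB}{Theorem~\ref{thm:weak}}
\newtheorem*{restateC}{Theorem~\ref{thm:subset}}

\newcommand{\rest}[1]{\!\upharpoonright_{#1}}
\newcommand{\Cantor}{2^\omega}
\DeclareMathOperator{\ran}{ran}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Enumerations of generics]{Every 2-generic has an enumeration that computes no weak 3-generic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every $2$-generic set has an enumeration that computes no weak $3$-generic. In contrast, for every oracle $Z$ there is a weak $2$-generic set all of whose enumerations compute, by one fixed procedure, a sequence that is $1$-generic relative to~$Z$. This answers a question of Ravishankar, and locates the exact level of genericity at which the answer changes. We also show that every weak $2$-generic has an infinite subset that computes no weak $3$-generic.
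\end{abstract}

\maketitle

Generic sets are the sets that are typical in the sense of Baire category. We identify a set $X\subseteq\omega$ with its characteristic sequence. Given a set $V$ of binary strings, $X$ \emph{meets} $V$ if some initial segment of $X$ lies in $V$, and \emph{avoids} $V$ if some initial segment of $X$ has no extension in $V$. A set is \emph{$n$-generic} if it meets or avoids every $\Sigma^0_n$ set of strings, and is a \emph{weak $n$-generic} if it meets every dense $\Sigma^0_n$ set of strings. These notions interleave: every $n$-generic is a weak $n$-generic, and every weak $(n+1)$-generic is $n$-generic. (See \cite{Jockusch,Kurtz}, or \cite{DH} for a textbook account.)

How much of the power of a generic survives when we have only partial access to it? If we are given an infinite subset, then we can at least see that the generic has long gaps, and so compute a function that is hard to dominate. At low levels this is enough to recover genericity. Andrews, Gerdes and Miller \cite{AGM} showed that a function dominated by no $\Delta^0_2$ function computes a weak $2$-generic, and that a function dominated by no $\Delta^0_3$ function computes a $2$-generic. They also showed that the pattern stops there: no countable family of functions plays the same role for weak $3$-generics.

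A stronger form of access is an \emph{enumeration} of $X$, that is, a function $f$ from $\omega$ onto $X$. An enumeration may delay each element for as long as it likes, but it cannot withhold any of them. Ravishankar \cite[Theorem~2.6]{Rav} proved that this still does not suffice: every $3$-generic has an enumeration that computes no weak $3$-generic. He asked whether the hypothesis is tight \cite[Question~2.7]{Rav}. Call a weak $n$-generic \emph{$(n-\frac12)$-generic}. The question is then:

\begin{quote}
Is there some $m<3$ and an $m$-generic set all of whose enumerations compute a weak $3$-generic?
\end{quote}

We answer it for each $m$. First, the hypothesis can be lowered by a whole jump.

\begin{restateA}
Every $2$-generic $X$ has an enumeration $f\le_T X\oplus\emptyset''$ such that every $f$-computable sequence belongs to a null $\Pi^0_1(\emptyset'')$ class. In particular, $f$ computes no weak $3$-generic.
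\end{restateA}

The last sentence cannot be improved from weak $3$-generics to $2$-generics. As observed in \cite{Rav}, an enumeration of a weak $3$-generic computes a function that no $\Delta^0_3$ function dominates, and hence computes a $2$-generic by \cite{AGM}.

Half a level further down the situation is reversed, and there is no bound at all on the genericity that enumerations can be forced to compute.

\begin{restateB}
There is a Turing functional $\Psi$ with the following property. For every comeager class $\mathcal C\subseteq\Cantor$ there is a weak $2$-generic $X$ such that $\Psi^f\in\mathcal C$ for every enumeration $f$ of $X$.
\end{restateB}

For example, $\mathcal C$ can be the class of sequences that are $1$-generic relative to a given oracle. Together, the two theorems say that \emph{an $m$-generic set as in the question exists if and only if $m\le 3/2$}. We will also see that such a set can be $\Delta^0_4$, and cannot be $\Delta^0_3$ (Proposition~\ref{prop:complexity}).

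\medskip

It matters in Theorem~\ref{thm:weak} that an enumeration has to list everything. Ravishankar \cite[Lemma~2.5]{Rav} showed that every weak $3$-generic has an infinite subset that computes no weak $3$-generic. This hypothesis can also be lowered by a jump.

\begin{restateC}
Every weak $2$-generic has an infinite subset that computes no weak $3$-generic.
\end{restateC}

So for weak $2$-generics, enumerations and infinite subsets behave differently.

\medskip

These results belong to the study of the Turing degrees in which a given set is c.e. By Selman's theorem \cite{Selman}, this collection determines the enumeration degree of the set. Slaman and Sorbi \cite{SlamanSorbi} investigated it for quasiminimal sets, whose enumerations have no noncomputable lower bound in common. The closest earlier result to Theorem~\ref{thm:weak} is \cite[Theorem~4.4]{Rav}, which gives a quasiminimal set all of whose enumerations compute a member of a prescribed comeager class. That set contains $2n$ or $2n+1$ for every $n$, so it is not even a weak $1$-generic.

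We borrow several ideas from these papers. A tree of possibilities on which the outputs of a functional converge is used in \cite{AGM}. Its adaptation to enumerations, in which one first lists large numbers and then goes back for the small ones, is from \cite{Rav}. The decoding of a bit by waiting for one of two numbers to be listed also appears in \cite{Rav}. What we add is, for Theorems~\ref{thm:two} and~\ref{thm:subset}, a way of building the tree with one jump fewer; and for Theorem~\ref{thm:weak}, a decoder that can cross stretches of $X$ over which we have no control.

\medskip

We write $\sigma\preceq\tau$ if $\sigma$ is an initial segment of $\tau$, and $\sigma\tau$ for concatenation. For $\nu\in\omega^{<\omega}$, the set of entries of $\nu$ is $\ran\nu$, and $\Phi_e^\nu$ is the binary string printed by the $e$th Turing functional in $|\nu|$ steps with oracle $\nu$. The map $(e,\nu)\mapsto\Phi_e^\nu$ is computable, and monotone in $\nu$. For $f\in\omega^\omega$ we let $\Phi_e^f=\bigcup_n\Phi_e^{f\rest n}$, and call it \emph{total} if it is infinite. We use freely that $\Sigma^0_n$ means c.e.\ in $\emptyset^{(n-1)}$.

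\section{2-generics and their enumerations}\label{sec:two}

This section contains the proof of Theorem~\ref{thm:two}. We will build the enumeration by finite extensions. To keep $\Phi_e^f$ out of a dense set of strings, we would like the possible extensions of a given finite enumeration to produce nearly the same output. The proof in \cite{Rav} arranges this with the infinite pigeonhole principle, which costs two jumps. The sets of strings that $X$ must then meet or avoid are $\Sigma^0_3$.

With one jump, we cannot tell which output occurs infinitely often. We can, however, always choose the leftmost output that is still available. These choices converge, though we do not know how quickly. We make up for not knowing the rate by asking for long outputs, so that all the premature choices together cover only a null set.

For $\nu\in\omega^{<\omega}$, a finite set $E\subseteq\omega$ and $s\in\omega$, let $C(\nu,E,s)$ be the set of proper extensions $\gamma$ of $\nu$ such that
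\begin{itemize}
\item $\ran\gamma\subseteq\ran\nu\cup[s,\infty)$;
\item the last entry of $\gamma$ is at least $s$; and
\item $|\Phi_e^\gamma|\ge s$ for all $e\in E$.
\end{itemize}
These sets are uniformly computable, and $C(\nu,E,s+1)\subseteq C(\nu,E,s)$. We say that $(\nu,E)$ is \emph{free} if $C(\nu,E,s)$ is nonempty for every $s$. Every pair $(\nu,\emptyset)$ is free.

For $\gamma\in C(\nu,E,s)$ and $m\le s$, let $w_m(\gamma)$ be the string of length $m|E|$ that lists bit $0$ of each $\Phi_e^\gamma$ (for $e\in E$ in increasing order), then bit $1$ of each, and so on up to bit $m-1$. If $C(\nu,E,s)$ is nonempty, let $\gamma(\nu,E,s)$ be an element $\gamma$ of it for which $w_s(\gamma)$ is lexicographically least. We break ties using a fixed computable ordering of $\omega^{<\omega}$ of type $\omega$. By asking finitely many $\Sigma^0_1$ questions, $\emptyset'$ can decide whether $\gamma(\nu,E,s)$ is defined, and if so, find it.

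\begin{lemma}\label{lem:limit}
If $(\nu,E)$ is free and $e\in E$, then there is an $A(\nu,E,e)\in\Cantor$ such that for every $m$, for all sufficiently large $s$,
\[
A(\nu,E,e)\rest m\preceq\Phi_e^{\gamma(\nu,E,s)}.
\]
\end{lemma}

\begin{proof}
Write $\gamma^s$ for $\gamma(\nu,E,s)$. Since $\gamma^{s+1}\in C(\nu,E,s)$, minimality gives $w_s(\gamma^s)\le_{\rm lex}w_s(\gamma^{s+1})$. Truncating, we get $w_m(\gamma^s)\le_{\rm lex}w_m(\gamma^{s+1})$ whenever $m\le s$. So for fixed $m$, the sequence $(w_m(\gamma^s))_{s\ge m}$ is nondecreasing in a finite linear order, and is eventually constant.
\end{proof}

A \emph{task} is a pair $(\nu,E)$ with $E\subseteq\{0,\dots,|\nu|\}$. Note that each $\nu$ belongs to only finitely many tasks. Fix a computable list $(\nu_s,E_s)_{s\in\omega}$ in which every task appears infinitely often, and let
\[
\gamma_s=\gamma(\nu_s,E_s,s)
\]
whenever this is defined. In that case, for each $F\subseteq[0,\max\ran\gamma_s]$, we say that there is an \emph{$s$-step} from $\nu_s$ to the string obtained by appending the elements of $F$ to $\gamma_s$ in increasing order. There are finitely many $s$-steps for each $s$. The purpose of $F$ is to list the numbers that $\gamma_s$ skipped.

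An \emph{$E$-path from $\nu$} is a finite or infinite sequence of steps such that the first starts at $\nu$, each of the others starts where its predecessor ends, and $E\subseteq E_s$ for each $s$-step in the sequence. Each step properly extends the current string, so an infinite path has a limit in $\omega^\omega$. Let $R(\nu,E)$ be the set of strings that can be reached from $\nu$ by a finite, possibly empty, $E$-path. This set is c.e.\ in $\emptyset'$, uniformly in $\nu$ and $E$. We will repeatedly use that
\begin{equation}\label{eq:mono}
\text{if $\mu\in R(\nu,E)$ and $E\subseteq E'$, then $R(\mu,E')\subseteq R(\nu,E)$.}
\end{equation}

The next lemma is the heart of the proof. It says that a functional cannot produce anything very generic along a path that keeps attending to it.

\begin{lemma}\label{lem:null}
For all $e$ and $\nu$ there is a null $\Pi^0_1(\emptyset'')$ class $P$ such that whenever $f$ is the limit of an infinite $\{e\}$-path from $\nu$, the sequence $\Phi_e^f$ is total and belongs to $P$.
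\end{lemma}

\begin{proof}
Let $S$ be the set of $s$ such that $\gamma_s$ is defined, $e\in E_s$, and $\nu_s\in R(\nu,\{e\})$. For $s\in S$, let $u_s=\Phi_e^{\gamma_s}\rest s$, a string of length exactly $s$. The tree
\[
T=\{\rho\in2^{<\omega}:(\exists s\in S)\ \rho\preceq u_s\}
\]
is c.e.\ in $\emptyset'$, and so is computable from $\emptyset''$. Let $P$ be its set of infinite paths.

Suppose that $f$ is the limit of an infinite $\{e\}$-path from $\nu$. The steps of the path start at distinct strings, so they are $s$-steps for infinitely many different $s$. Each such $s$ is in $S$ and satisfies $u_s\preceq\Phi_e^f$. Hence $\Phi_e^f$ is total and lies in $P$.

We show that $P$ is null. Since $\sum_s2^{-s}$ converges, the class $N$ of sequences that extend $u_s$ for infinitely many $s\in S$ is null. So it is enough to show that $P\setminus N$ is countable.

Let $A\in P\setminus N$. The set $M=\{s\in S:u_s\preceq A\}$ is finite. Let $B$ be the finite set consisting of $\nu$ and the endpoints of all $s$-steps with $s\in M$. We claim that for every $m$ greater than all elements of $M$, there is a $t\in S$ such that
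\begin{equation}\label{eq:claim}
\nu_t\in B,\qquad t>m,\qquad\text{and}\qquad A\rest m\preceq u_t.
\end{equation}
To see this, choose $s\in S$ with $A\rest m\preceq u_s$. Then $s\ge m$, so $s\notin M$. Take an $\{e\}$-path from $\nu$ to $\nu_s$, and add an $s$-step at the end. The index of every step on the resulting path is in $S$. Let $t$ be the first index along it that is not in $M$. Then $\nu_t\in B$. Since $\gamma_t\preceq\gamma_s$, the strings $u_t$ and $u_s$ are both initial segments of $\Phi_e^{\gamma_s}$. If $t\le m$, this gives $u_t\preceq A\rest m$, and so $t\in M$, which is false. So $t>m$, and $u_t$ extends $u_s\rest m=A\rest m$. This proves the claim.

Only finitely many tasks have their first coordinate in $B$. Hence a single task $(\mu,E)$ equals $(\nu_t,E_t)$ in \eqref{eq:claim} for infinitely many $m$. Then $C(\mu,E,t)$ is nonempty for arbitrarily large $t$, so $(\mu,E)$ is free. By Lemma~\ref{lem:limit} and \eqref{eq:claim}, we have $A=A(\mu,E,e)$. There are only countably many sequences of this form.
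\end{proof}

No weak $3$-generic belongs to a null $\Pi^0_1(\emptyset'')$ class. Indeed, if the class is the set of paths through a $\emptyset''$-computable tree, then the strings that are not on the tree form a dense $\Sigma^0_3$ set.

Two more facts are needed. The first says that from a free task we can take a step inside $X$. The second says what we gain when freedom fails.

\begin{lemma}\label{lem:hit}
Let $X$ be a weak $2$-generic, and let $(\nu,E)$ be a free task with $\ran\nu\subseteq X$. For every $n$ there is an $s\ge n$ such that $(\nu_s,E_s)=(\nu,E)$ and $\ran\gamma_s\subseteq X$.
\end{lemma}

\begin{proof}
Let $V$ be the set of binary strings $\tau$ for which there is an $s\ge n$ such that $(\nu_s,E_s)=(\nu,E)$ and $\tau(x)=1$ for all $x\in\ran\gamma_s\setminus\ran\nu$. This set is c.e.\ in $\emptyset'$. Given a string $\sigma$, choose $s\ge\max(n,|\sigma|)$ with $(\nu_s,E_s)=(\nu,E)$. By freedom, $\gamma_s$ is defined. All elements of $\ran\gamma_s\setminus\ran\nu$ are at least $|\sigma|$, so adding enough $1$s to $\sigma$ gives a string in $V$. Thus $V$ is dense, and $X$ meets it.
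\end{proof}

\begin{lemma}\label{lem:block}
Suppose that $C(\mu,E\cup\{e\},s)=\emptyset$. Let $f\in\omega^\omega$ be an extension of $\mu$ whose range is an infinite subset of $\ran\mu\cup[s,\infty)$. If $\Phi_d^f$ is total for every $d\in E$, then $\Phi_e^f$ is not total.
\end{lemma}

\begin{proof}
Otherwise, every sufficiently long initial segment of $f$ whose last entry is at least $s$ would belong to $C(\mu,E\cup\{e\},s)$.
\end{proof}

\begin{theorem}\label{thm:two}
Every $2$-generic $X$ has an enumeration $f\le_T X\oplus\emptyset''$ such that every $f$-computable sequence belongs to a null $\Pi^0_1(\emptyset'')$ class. In particular, $f$ computes no weak $3$-generic.
\end{theorem}

\begin{proof}
We define strings $\alpha_0\preceq\alpha_1\preceq\cdots$ and sets $G_0\subseteq G_1\subseteq\cdots$, with $G_e\subseteq[0,e)$ and $\alpha_{e+1}\in R(\alpha_e,G_e)$. The set $G_e$ contains the indices to which we have decided to attend. We maintain:
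\begin{enumerate}
\item[(a)] $|\alpha_e|\ge e$ and $X\cap[0,e)\subseteq\ran\alpha_e\subseteq X$;
\item[(b)] if $\mu\in R(\alpha_e,G_e)$ and $\ran\mu\subseteq X$, then $(\mu,G_e)$ is free.
\end{enumerate}
Let $\alpha_0$ be the empty string and let $G_0=\emptyset$.

Given $\alpha_e$ and $G_e$, let $D$ be the set of binary strings $\tau$ for which there is a $\mu\in R(\alpha_e,G_e)$ such that
\[
\ran\mu=\{x<|\tau|:\tau(x)=1\}\qquad\text{and}\qquad C(\mu,G_e\cup\{e\},|\tau|)=\emptyset.
\]
This set is c.e.\ in $\emptyset'$, so $X$ meets it or avoids it.

\medskip

{\bf Case 1.} There is an $n$ with $X\rest n\in D$. Let $\beta$ be a string $\mu$ that witnesses this, so that $\ran\beta=X\cap[0,n)$. Let $G_{e+1}=G_e$.

\medskip

{\bf Case 2.} There is an $n$ such that no extension of $X\rest n$ is in $D$. Let $\beta=\alpha_e$ and $G_{e+1}=G_e\cup\{e\}$.

\medskip

In both cases, $(\beta,G_e)$ is a task by (a), and it is free by (b). By Lemma~\ref{lem:hit}, there is an $s\ge\max(n,e)$ such that $(\nu_s,E_s)=(\beta,G_e)$ and $\ran\gamma_s\subseteq X$. Let $\alpha_{e+1}$ be the endpoint of the $s$-step with $F=X\cap[0,\max\ran\gamma_s]$. Since $\max\ran\gamma_s\ge s$, we have
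\[
X\cap[0,s]\subseteq\ran\alpha_{e+1}\subseteq X.
\]
So (a) holds for $e+1$.

In Case~1, condition (b) for $e+1$ follows from \eqref{eq:mono}. In Case~2, let $\mu\in R(\alpha_{e+1},G_{e+1})$ with $\ran\mu\subseteq X$. By \eqref{eq:mono}, $\mu\in R(\alpha_e,G_e)$. Since $\mu$ extends $\alpha_{e+1}$, the sets $\ran\mu$ and $X$ agree below $n$. For $k>\max(n,\max\ran\mu)$, let $\tau$ be the first $k$ bits of the characteristic sequence of $\ran\mu$. Then $\tau$ extends $X\rest n$, so $\tau\notin D$. This implies that $C(\mu,G_{e+1},k)\ne\emptyset$. As $k$ can be arbitrarily large, $(\mu,G_{e+1})$ is free, and (b) holds.

Let $f=\bigcup_e\alpha_e$. By (a), $f$ is an enumeration of $X$. The oracle $X\oplus\emptyset''$ can search for an $n$ as in Case~1 or Case~2, and can carry out the rest of the construction, so $f\le_TX\oplus\emptyset''$.

If Case~2 was used for $e$, then $f$ is the limit of an infinite $\{e\}$-path from $\alpha_{e+1}$. By Lemma~\ref{lem:null}, $\Phi_e^f$ is total and belongs to a null $\Pi^0_1(\emptyset'')$ class. Suppose instead that Case~1 was used for $e$, with $\beta$ and $n$ as above. Case~2 was used for every $d\in G_e$, so $\Phi_d^f$ is total for these $d$. Also, $f$ extends $\beta$, and its range $X$ is an infinite subset of $\ran\beta\cup[n,\infty)$. By Lemma~\ref{lem:block}, $\Phi_e^f$ is not total.
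\end{proof}

\section{Intermezzo: infinite subsets}\label{sec:subset}

The preceding proof used $2$-genericity, as opposed to weak $2$-genericity, in one place. When a pair fails to be free, we need to have already listed all the small elements of $X$, since listing them later might revive the computation. If we only want a subset of $X$, then we can discard those elements instead.

\begin{theorem}\label{thm:subset}
Every weak $2$-generic has an infinite subset that computes no weak $3$-generic.
\end{theorem}

\begin{proof}
Let $X$ be a weak $2$-generic. We define $\alpha_e$ and $G_e\subseteq[0,e)$ with $\alpha_{e+1}\in R(\alpha_e,G_e)$, together with sets $X=X_0\supseteq X_1\supseteq\cdots$. Each $X_e$ differs finitely from $X$, and so is a weak $2$-generic. We maintain:
\begin{enumerate}
\item[(a)] $|\alpha_e|\ge e$ and $\ran\alpha_e\subseteq X_e$;
\item[(b)] if $\mu\in R(\alpha_e,G_e)$ and $\ran\mu\subseteq X_e$, then $(\mu,G_e)$ is free.
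\end{enumerate}
Again $\alpha_0$ and $G_0$ are empty.

Suppose first that there are $n$ and $\mu\in R(\alpha_e,G_e)$ such that $\ran\mu\subseteq X_e$ and $C(\mu,G_e\cup\{e\},n)=\emptyset$. Then let
\[
\beta=\mu,\qquad G_{e+1}=G_e,\qquad X_{e+1}=X_e\cap(\ran\mu\cup[n,\infty)).
\]
Otherwise, let $\beta=\alpha_e$, $G_{e+1}=G_e\cup\{e\}$ and $X_{e+1}=X_e$. In either case, $(\beta,G_e)$ is a free task and $\ran\beta\subseteq X_{e+1}$. By Lemma~\ref{lem:hit}, there is an $s\ge e$ with $(\nu_s,E_s)=(\beta,G_e)$ and $\ran\gamma_s\subseteq X_{e+1}$. Let $\alpha_{e+1}=\gamma_s$; this is the $s$-step with $F=\emptyset$. Condition (a) is preserved. Condition (b) follows from \eqref{eq:mono}, together with the old condition (b) in the first case, and the case assumption in the second.

Let $f=\bigcup_e\alpha_e$. Its range is contained in every $X_e$, and is infinite because the last entry of $\alpha_{e+1}$ is at least $e$. If the second case was used for $e$, then Lemma~\ref{lem:null} shows that $\Phi_e^f$ is total and is not a weak $3$-generic. If the first case was used, then Lemma~\ref{lem:block} shows that $\Phi_e^f$ is not total. So $f$ computes no weak $3$-generic. Finally,
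\[
\{f(k):f(k)>f(j)\text{ for all }j<k\}
\]
is an infinite $f$-computable subset of $X$.
\end{proof}

\section{Weak 2-generics and their enumerations}\label{sec:weak}

We now show that the $2$-genericity in Theorem~\ref{thm:two} is needed.

\begin{theorem}\label{thm:weak}
There is a Turing functional $\Psi$ with the following property. For every comeager class $\mathcal C\subseteq\Cantor$ there is a weak $2$-generic $X$ such that $\Psi^f\in\mathcal C$ for every enumeration $f$ of $X$.
\end{theorem}

It is easy to send a bit to every enumeration of $X$: reserve two numbers, and put exactly one of them into $X$. The decoder waits to see which one is listed. The trouble is that $X$ must also meet dense $\Sigma^0_2$ sets, and we have no say in the extensions that do this. Such an extension may omit both reserved numbers, and leave the decoder waiting forever.

We therefore add a third signal, a \emph{call}, which announces that an uncontrolled stretch is about to begin. The decoder cannot compute where the stretch ends, but it can approximate a bound from below, and jump ahead whenever the approximation grows. This leads to a second problem. While the approximation is too small, the decoder is reading the uncontrolled stretch. There it may find false calls, for sets that are not dense, whose approximations grow forever. We deal with these as in a priority argument: when the approximation for a call changes, all later calls are cancelled. A false call is then cancelled by the last change of the true call that precedes it.

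The bits printed in the meantime cannot be taken back. But the last change happens at a stage that does not depend on the enumeration, so we know a bound on how many such bits there are. Knowing a bound is enough to meet a dense set of strings.

\medskip

Let $V_0,V_1,\dots$ list the $\Sigma^0_2$ sets of binary strings, and fix a computable relation $H$ such that
\[
\tau\in V_e\iff(\exists x)(\forall y)\,H(e,\tau,x,y).
\]
Fix also a computable function $p\mapsto e(p)$ that takes every value infinitely often.

\begin{lemma}\label{lem:approx}
There is a computable function $r(p,t)>p$, nondecreasing in $t$, with the following property. If $V_{e(p)}$ is dense, then $r(p)=\lim_tr(p,t)$ is finite, and every string of length $3(p+1)$ has an extension in $V_{e(p)}$ of length at most $3r(p)$.
\end{lemma}

\begin{proof}
Let $Q(p,r,t)$ say that for every $\sigma$ of length $3(p+1)$, there are $\tau\succeq\sigma$ of length at most $3r$ and $x\le r$ such that $H(e(p),\tau,x,y)$ holds for all $y\le t$. This relation is computable, and $Q(p,r,t+1)$ implies $Q(p,r,t)$. So the function
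\[
r(p,t)=\min\big(\{r>p:Q(p,r,t)\}\cup\{p+t+1\}\big)
\]
is computable and nondecreasing in $t$.

If $V_{e(p)}$ is dense, then some $r>p$ satisfies $Q(p,r,t)$ for all $t$. Hence $r(p,t)$ is bounded, and its limit $r(p)$ satisfies $Q(p,r(p),t)$ for all large $t$. For each $\sigma$ of length $3(p+1)$ there are only finitely many candidates $(\tau,x)$, so one of them works for infinitely many $t$. For this candidate, $\tau\in V_{e(p)}$.
\end{proof}

We can now describe $\Psi$. It keeps a \emph{position} $q$, and a list of \emph{calls}, each of which is a pair $(p,r)$. At the start, $q=0$ and the list is empty. At stage $t=0,1,2,\dots$, with oracle $f$, it does exactly one of the following.
\begin{enumerate}
\item[(1)] If some call $(p,r)$ on the list has $r\ne r(p,t)$, then it takes the earliest such call on the list, replaces it by $(p,r(p,t))$, deletes all later calls, and moves to position $r(p,t)$.
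\item[(2)] Otherwise, it looks for the least $j\in\{0,1,2\}$ such that $3q+j$ is one of $f(0),\dots,f(t)$.
\begin{itemize}
\item If there is none, it does nothing.
\item If $j\in\{0,1\}$, it prints $j$ and moves to position $q+1$.
\item If $j=2$, it adds $(q,r(q,t))$ to the end of the list and moves to position $r(q,t)$.
\end{itemize}
\end{enumerate}
The output $\Psi^f$ is the sequence of printed bits. At most one bit is printed at each stage.

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Choose dense sets of strings $D_0,D_1,\dots$, each closed under extension, such that every sequence meeting all of them belongs to $\mathcal C$. Let $e_0,e_1,\dots$ list the indices $e$ for which $V_e$ is dense.

We define positions $q_0<q_1<\cdots$, bounds $b_k$, and the initial segments $X\rest{3q_k}$. Let $q_0=b_0=0$. Suppose that $q_k$, $b_k$ and $X\rest{3q_k}$ have been defined.

First choose a string $u_k$ such that
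\begin{equation}\label{eq:block}
vu_k\in D_k\quad\text{for every binary string $v$ with $|v|\le b_k$.}
\end{equation}
To find it, go through the finitely many strings $v$ in turn, extending $u_k$ each time so that $vu_k\in D_k$. By adding $0$s at the end, we may assume that $p_k=q_k+|u_k|$ satisfies $e(p_k)=e_k$.

For each position $q$ with $q_k\le q\le p_k$, we put exactly one of $3q$, $3q+1$ and $3q+2$ into $X$. If $q<p_k$, it is $3q+u_k(q-q_k)$, and if $q=p_k$, it is $3q+2$. This defines $X\rest{3(p_k+1)}$. By Lemma~\ref{lem:approx}, this string has an extension in $V_{e_k}$ of length at most $3r(p_k)$. Let $q_{k+1}=r(p_k)$, and let $X\rest{3q_{k+1}}$ be such an extension, padded with $0$s. Finally, let $t_k$ be the least $t$ with $r(p_k,t)=r(p_k)$, and let
\[
b_{k+1}=\max(b_k+|u_k|,\,t_k).
\]

The resulting set $X$ meets every dense $\Sigma^0_2$ set of strings, so it is a weak $2$-generic. Let $f$ be any enumeration of $X$. We prove by induction on $k$ that at the beginning of some stage of the computation of $\Psi^f$:
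\begin{itemize}
\item the position is $q_k$;
\item the list of calls is $(p_0,r(p_0)),\dots,(p_{k-1},r(p_{k-1}))$; and
\item at most $b_k$ bits have been printed.
\end{itemize}
For $k=0$ this is true at stage $0$.

Assume that it is true for $k$, and let $v$ be the string printed so far. Each of the $k$ calls on the list records a value of $r(p_i,\cdot)$ that is already its limit. Since $r(p_i,\cdot)$ is nondecreasing, rule (1) never applies to any of these calls again, and they are never deleted. So $\Psi$ follows rule (2) at the positions $q_k,\dots,p_k$ in turn. At each of them, exactly one of the three numbers is in $X$, and $f$ eventually lists it. Thus $\Psi$ reaches position $p_k$ having printed $vu_k$, which is in $D_k$ by \eqref{eq:block}. Then, at some stage $t$, it adds the call $(p_k,r(p_k,t))$ in place $k+1$ of the list. There are two possibilities.

If $t\ge t_k$, then this call is $(p_k,r(p_k))$, and $\Psi$ moves to position $q_{k+1}$. It has printed at most $b_k+|u_k|$ bits. So the statement for $k+1$ holds at the beginning of stage $t+1$.

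If $t<t_k$, then the call for $p_k$ stays in place $k+1$, since only a change in an earlier call could delete it. At the beginning of stage $t_k$, the value that it records is less than $r(p_k,t_k)=r(p_k)$. So at stage $t_k$, rule (1) applies to this call. Whatever $\Psi$ has done since stage $t$, it now deletes all later calls, records $(p_k,r(p_k))$, and moves to position $q_{k+1}$. Bits can have been printed only at stages $0,\dots,t_k-1$. So the statement for $k+1$ holds at the beginning of stage $t_k+1$.

This completes the induction. It also shows that for every $k$, the output has an initial segment in $D_k$. Infinitely many of the $u_k$ may be taken nonempty, by adding further $0$s when they are chosen, and then $\Psi^f$ is total. Hence $\Psi^f\in\mathcal C$.
\end{proof}

The construction also gives the least arithmetical complexity of an example.

\begin{proposition}\label{prop:complexity}
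There is a $\Delta^0_4$ weak $2$-generic all of whose enumerations compute a $3$-generic. On the other hand, every nonempty $\Delta^0_3$ set has an enumeration that computes no weak $3$-generic.
\end{proposition}

\begin{proof}
Let $D_k$ consist of the strings that either have an initial segment in the $k$th $\Sigma^0_3$ set, or have no extension in it. These sets are dense, closed under extension, and uniformly computable from $\emptyset'''$. A sequence that meets all of them is $3$-generic. Density of $V_e$ is a $\Pi^0_3$ property of $e$, so $\emptyset'''$ can also list $e_0,e_1,\dots$. The numbers $r(p_k)$ and $t_k$, and the required extension in $V_{e_k}$, can be found using $\emptyset'$. So the proof of Theorem~\ref{thm:weak} produces an $X\le_T\emptyset'''$.

For the second statement, a nonempty $\Delta^0_3$ set has a $\emptyset''$-computable enumeration. No sequence $A\le_T\emptyset''$ is a weak $3$-generic, because the strings that are not initial segments of $A$ form a dense $\Sigma^0_3$ set.
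\end{proof}

\end{document}
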